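\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[text={6.0in,8.6in},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{examples*}{Examples}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mi}{\mathscr{M}}
\newcommand{\di}{\mathsf{d}}
\newcommand{\et}{\mathsf{ET}}
\newcommand{\ET}{\mathbf{ET}}
\newcommand{\Det}{\mathsf{D}_{\mathsf{ET}}}
\newcommand{\DET}{\mathbf{D}_{\mathsf{ET}}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\ba}{\boldsymbol{\alpha}}
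\newcommand{\bb}{\boldsymbol{\beta}}

\begin{document}
\title[Necessary and sufficient conditions for Entropy-Transport distances]{Necessary and sufficient conditions for Entropy-Transport distances between metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Ponti and Mondino lifted every \emph{regular} Entropy-Transport distance to a complete and separable distance between metric measure spaces of arbitrary finite mass. Regularity includes the assumption that a complete metric on measures is already at hand.
\\We remove this assumption, and determine exactly which entropy functions and nondecreasing costs produce a complete and separable distance after taking a power. The largest such power lies between $b_*/2$ and $b_*$, where $b_*$ is read off from two functions of one variable, and both bounds are attained.
\\We also show that the distance is geodesic whenever it is a length distance, and that this is decided by measures on the real line.
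\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Two metric measure spaces can be compared by embedding them isometrically in a common space and measuring there the distance between their measures. With the Wasserstein distance this gives Sturm's metric \cite{St} between spaces of unit mass (see \cite{CPS} for a recent treatment with a truncated cost). When the masses differ, one can use instead the Entropy-Transport problems of Liero, Mielke and Savar\'e \cite{LMS}, as was done by De Ponti and Mondino \cite{DM}. These problems depend on two functions, an entropy $F$ and a cost $\ell$. The purpose of this paper is to decide for which $F$ and $\ell$ the construction works.

\vspace{4mm}
\textbf{The theorem of De Ponti and Mondino.}
For finite measures $\mu_1,\mu_2\in\Mi(X)$ on a complete and separable metric space $(X,\di)$, let
\begin{equation}\label{eq:ET}
\et(\mu_1,\mu_2):=\inf_{\bg\in\Mi(X\times X)}\Big\{D_F(\gamma_1\|\mu_1)+D_F(\gamma_2\|\mu_2)+\int\ell(\di(x,y))\dd\bg\Big\},
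\end{equation}
where $\gamma_i$ are the marginals of $\bg$ and $D_F$ is the $F$-divergence. For two elements $\cX_i=(X_i,\di_i,\mu_i)$ of the set $\XX$ of isomorphism classes of metric measure spaces, let
\begin{equation}\label{eq:Sturm}
\ET(\cX_1,\cX_2):=\inf\et(\psi^1_\sharp\mu_1,\psi^2_\sharp\mu_2),
\end{equation}
where $\psi^1,\psi^2$ range over the isometric embeddings of the two supports in a common complete and separable space. Given $a\in(0,1]$, put $\Det:=\et^a$ and $\DET:=\ET^a$.

The main theorem of \cite{DM} says that $\DET$ is a complete and separable metric on $\XX$, and that it is length or geodesic if $\Det$ is. It assumes that $\Det$ is \emph{regular}, which means that:
\begin{itemize}
\item $F$ is finite and superlinear;
\item $\ell$ is continuous, convex and vanishes exactly at $0$;
\item for every $X$, $\Det$ is a complete and separable metric on $\Mi(X)$ inducing the weak topology.
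\end{itemize}
The last requirement is the hard one to check. By \cite{CPSV,SS} it essentially reduces to a triangle inequality between weighted Dirac masses. That inequality has been verified for particular entropies, notably the logarithmic one \cite{LMS}, the total variation \cite{CPSV} and the power-like ones \cite{DeP}. In the absence of transport it is the classical question of which powers of an $f$-divergence are distances \cite{KOV,Ost,OV}. We are not aware of an earlier criterion for general $F$ and $\ell$.

\vspace{4mm}
\textbf{Arbitrary entropies and costs.}
We allow any entropy function $F$ and any nondecreasing, lower semicontinuous $\ell$. We discard only some degenerate pairs, for which $\DET$ is obviously not a metric, and call the others \emph{admissible} (Definition \ref{def:adm}). Consider the cost of changing a mass without moving it, and that of moving a mass without changing it:
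\[
H_0(r,s)=\et(r\delta_0,s\delta_0),\qquad \varphi(d)=\et(\delta_0,\delta_d)\qquad\text{on }X=\R .
\]
Both are given by one-dimensional minimizations, and $H_0$ is $1$-homogeneous. Let $b_*$ be the largest $b\in(0,1]$ such that $H_0^b$ satisfies the triangle inequality on $[0,\infty)$ and $\varphi^b$ is subadditive; put $b_*=0$ if there is none. Our main result, Theorem \ref{th:main}, gives the following for every admissible pair.
\begin{itemize}
\item There is $a_*\in[0,1]$ such that $\DET$ is a complete metric on $\XX$ for $a\le a_*$, and violates the triangle inequality for $a>a_*$. It satisfies
\begin{equation}\label{eq:intro}
\frac{b_*}{2}\le a_*\le b_* .
\end{equation}
\item One has $a_*>0$ if and only if the explicit conditions \eqref{F1}, \eqref{F2} and \eqref{C} of Section \ref{sec:explicit} hold. The first is a doubling condition on $F$ at $1$, and the second relates the behaviour of $F$ at $0$ and at infinity. For the costs considered in \cite{DM}, the third says that $\ell$ is doubling at $0$ and that $\varphi$ is H\"older continuous.
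\item For $a\le a_*$, the metric $\DET$ is separable if and only if $\ell$ is continuous at $0$.
\item For $a\le a_*$, the metric $\DET$ is geodesic if and only if it is length, if and only if $\Det$ is a length metric on $\Mi(\R)$.
\end{itemize}
In particular we obtain all the pairs $(F,\ell)$ which induce a regular distance (Corollary \ref{cor:regular}).

It would be natural to expect that $a_*=b_*$, as happens for the Hellinger-Kantorovich distance. This is false. For every $b\in(0,1)$ we construct a regular distance with $b_*=b$ and $a_*=b/2$ (Proposition \ref{pr:sharp}), so neither constant in \eqref{eq:intro} can be improved. For an individual pair, the position of $a_*$ in that interval is determined by the scalar inequality \eqref{eq:Ta}; we do not give a closed formula for it.

The heart of the paper is the lower bound in \eqref{eq:intro}, proved in Proposition \ref{pr:half}. It needs no smoothness, and rests on the fact that the increment of the Dirac cost with respect to the ground cost is monotone in both masses. To prove that our conditions are necessary on $\XX$, where all one-point spaces of a given mass coincide, we replace Dirac masses by large equilateral spaces. The homogeneous formulation and the gluing of plans are adapted from \cite{LMS,CPSV,SS}. The gluing of spaces, the compactness of metric couplings and the use of a geodesic ambient space come from \cite{St,DM}.

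\section{Preliminaries and notation}
\subsection{Metric measure spaces}
All metric spaces are complete and separable. The space $\Mi(X)$ of finite nonnegative Borel measures carries the weak topology, and $|\mu|:=\mu(X)$. Two metric measure spaces are isomorphic if there is a measure preserving isometry between their supports, and we choose representatives of full support. As in \cite{DM}, $\XX$ contains the class of the null measure.

A \emph{pseudo-metric coupling} of $\di_1,\di_2$ is a finite pseudo-metric on $X_1\sqcup X_2$ extending both. Each common isometric embedding induces one, and each coupling arises in this way, by passing to the metric quotient. We also use the standard \emph{gluing of spaces}: if $Z_k$ contains isometric copies of $X_k$ and $X_{k+1}$ for $k=1,2,\dots$, then all the $Z_k$ embed isometrically in one space, in which the two copies of each $X_{k+1}$ coincide.

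Measurable choices are made by the Jankov-von Neumann theorem \cite[Theorem 18.1]{Ke}: a Borel subset of a product of two Polish spaces, with nonempty sections, has a universally measurable selection.

\subsection{Entropy functionals and admissible pairs}
The class $\Gamma_0(\R_+)$ consists of the convex, lower semicontinuous $F:[0,\infty)\to[0,\infty]$ with $F(1)=0$. We agree that $0\cdot\infty=0$, and set
\[
F'_\infty:=\lim_{s\to\infty}\frac{F(s)}s,\qquad
\hat F(\theta,r):=\begin{cases}rF(\theta/r)&r>0,\\ F'_\infty\theta&r=0,\end{cases}\qquad
F^*(v):=\sup_{s\ge0}\{sv-F(s)\},
\]
with $F^*(-\infty):=-F(0)$. The function $\hat F$ is lower semicontinuous and \emph{sublinear}, that is, convex and positively $1$-homogeneous. The $F$-divergence is
\[
D_F(\gamma\|\mu):=\int\hat F\Big(\frac{\mathrm d\gamma}{\mathrm d\lambda},\frac{\mathrm d\mu}{\mathrm d\lambda}\Big)\dd\lambda,\qquad\gamma,\mu\ll\lambda .
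\]
It is the supremum of $\int f\dd\gamma+\int g\dd\mu$ over $f,g\in C_b(X)$ such that $f\theta+gr\le\hat F(\theta,r)$ for all $\theta,r\ge0$ \cite[Section 2.4]{LMS}. Hence it is jointly lower semicontinuous, does not increase under continuous push-forwards, and satisfies
\begin{equation}\label{eq:Jensen}
D_F\Big(\int\gamma_z\dd\lambda(z)\,\Big\|\int\mu_z\dd\lambda(z)\Big)\le\int D_F(\gamma_z\|\mu_z)\dd\lambda(z)
\end{equation}
for measurable families of measures with integrable masses.

\begin{definition}\label{def:adm}
Let $F\in\Gamma_0(\R_+)$ and let $\ell:[0,\infty)\to[0,\infty]$ be nondecreasing and lower semicontinuous. The pair $(F,\ell)$ is \emph{admissible} if $F$ vanishes only at $1$, $\ell$ vanishes exactly at $0$, and $\min\{F(0),F'_\infty\}<\infty$.
\end{definition}

\begin{remark}\label{rem:adm}
Admissibility is necessary for $\DET$ to be a metric on $\XX$, and for $\Det$ to be a metric on every $\Mi(X)$. If $F(s)=0$, then $\et(\delta_0,s\delta_0)=0$. If $\ell(d)=0$, then $\et(2\delta_0,\delta_0+\delta_d)=0$. If $F$ vanishes only at $1$ and $\ell(0)>0$, then by Jensen's inequality the cost between any two probability measures is at least $\min_\theta\{2F(\theta)+\ell(0)\theta\}>0$. Finally, if $F(0)=F'_\infty=\infty$, then $\et(\delta_0,0)=\infty$ in every ambient space.
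\end{remark}

From now on $(F,\ell)$ is admissible. Since $F'_\infty>0$, there is a constant $C$ with
\begin{equation}\label{eq:coercive}
\theta\le C\big(\hat F(\theta,r)+r\big),\qquad |\gamma|\le C\big(D_F(\gamma\|\mu)+|\mu|\big).
\end{equation}
Consequently, on a compact space the infimum in \eqref{eq:ET} is attained and $\et$ is weakly lower semicontinuous. As $\ell$ is nondecreasing, $\et$ does not increase under push-forward by $1$-Lipschitz maps.

Two admissible pairs will serve as \emph{models}, both with $F(s)=s\log s-s+1$ and $a=1/2$.
\begin{itemize}
\item \emph{Hellinger-Kantorovich}: $\ell(d)=-\log\cos^2(\min\{d,\pi/2\})$. Here $\Det$ is a complete metric inducing the weak topology \cite[Section 7]{LMS}. Moreover $\DET$ is a separable metric inducing \emph{weak measured-Gromov convergence}, that is, weak convergence of the measures after isometric embedding in a common space \cite[Theorems 2 and 3]{DM}.
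\item \emph{Hellinger}: $\ell(d)=\infty$ for $d>0$. Here $\Det$ is the classical Hellinger metric, which is complete. Moreover $\DET$ is a metric inducing \emph{strong measured-Gromov convergence}, defined in the same way with convergence in total variation \cite[Theorems 5 and 6]{DM}.
\end{itemize}

\section{Entropy-Transport costs and the triangle inequality}
\subsection{The cost between Dirac masses}
For $c\in[0,\infty]$, the marginal perspective function of \cite{LMS} is
\[
H_c(r,s):=\min_{\theta\ge0}\big\{\hat F(\theta,r)+\hat F(\theta,s)+c\theta\big\}.
\]
The price of removing a unit of mass is
\[
\kappa:=H_0(1,0)=\min_{\theta\ge0}\{F(\theta)+F'_\infty\theta\}=-F^*(-F'_\infty)\in(0,\infty).
\]
If $F$ is not superlinear, $H_c$ may overestimate the cost between Dirac masses. The right function is
\begin{equation}\label{eq:h}
h_c(r,s):=\min_{0\le r'\le r,\ 0\le s'\le s}\big\{H_c(r',s')+\kappa(r-r')+\kappa(s-s')\big\},
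\end{equation}
which equals $H_c$ for superlinear $F$. We put $\Lambda(c):=h_c(1,1)$ and $\varphi:=\Lambda\circ\ell$. By Lemma \ref{lem:hom} below, this agrees with the notation of the Introduction.

\begin{lemma}\label{lem:h}
The following properties hold.
\begin{enumerate}[(i)]
\item $h_c(r,s)$ is lower semicontinuous in $(c,r,s)$, symmetric and sublinear in $(r,s)$, and concave and nondecreasing in $c$. Moreover $h_c(r,0)=\kappa r$, and $h_0=H_0$ vanishes exactly on the diagonal. In particular $h_c(r,s)\le\kappa(r+s)$.
\item $\Lambda(c)=\min\{2\kappa,-2F^*(-c/2)\}$, we have $0<\Lambda(c)\le c$ for $c>0$, and
\begin{equation}\label{eq:mean}
h_c(r,s)\ge\tfrac12(r+s)\Lambda(c).
\end{equation}
\item If $c\le c'$, then $h_{c'}(r,s)-h_c(r,s)$ is nondecreasing in $r$ and in $s$. Hence
\begin{equation}\label{eq:minmax}
\min\{r,s\}\big(\Lambda(c')-\Lambda(c)\big)\le h_{c'}(r,s)-h_c(r,s)\le\max\{r,s\}\big(\Lambda(c')-\Lambda(c)\big).
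\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The function minimized over $(\theta,r',s')$ is lower semicontinuous, coercive in $\theta$ by \eqref{eq:coercive}, sublinear in $(\theta,r',s',r,s)$, and affine and nondecreasing in $c$. This gives the first assertions. The inequality $H_c(r',0)\ge\kappa r'$ gives $h_c(r,0)=\kappa r$, and the sublinearity of $H_0$ gives $h_0=H_0$. Finally, $\hat F(\theta,r)=0$ exactly when $\theta=r$.

(ii) Symmetry and convexity give \eqref{eq:mean}. For $r=s=1$ they also allow us to take $r'=s'$ in \eqref{eq:h}. Thus $\Lambda(c)=\min\{2\kappa,H_c(1,1)\}$, where $H_c(1,1)=\min_\theta\{2F(\theta)+c\theta\}$, and the claims follow.

(iii) Write $h_c(r,s)=\min_\theta\{E(\theta,r)+E(\theta,s)+c\theta\}$, where
\[
E(\theta,r):=\min_{0\le r'\le r}\{\hat F(\theta,r')+\kappa(r-r')\}
\]
is sublinear. Let $s<s'$, and let $\theta_1$ and $\theta_2$ be optimal for $h_c(r,s)$ and $h_{c'}(r,s')$ respectively. We must show that
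\[
h_{c'}(r,s)+h_c(r,s')\le h_c(r,s)+h_{c'}(r,s').
\]
If $\theta_1\le\theta_2$, test the two terms on the left with $\theta_1$ and $\theta_2$, and use $c'\theta_1+c\theta_2\le c\theta_1+c'\theta_2$. If $\theta_2<\theta_1$, test them with $\theta_2$ and $\theta_1$. It then suffices to prove
\[
E(\theta_2,s)+E(\theta_1,s')\le E(P)+E(Q),\qquad P:=(\theta_1,s),\quad Q:=(\theta_2,s').
\]
The points $(\theta_2,s)$ and $(\theta_1,s')$ lie in the cone spanned by the independent vectors $P,Q$, and their sum is $P+Q$. They therefore equal $\lambda P+\lambda'Q$ and $(1-\lambda)P+(1-\lambda')Q$ for some $\lambda,\lambda'\in[0,1]$, and sublinearity gives the inequality. Monotonicity and homogeneity yield \eqref{eq:minmax}.
\end{proof}

Let $\mathcal A(\mu_1,\mu_2)$ be the set of finite measures $\ba$ on $(X\times[0,\infty))^2$, with coordinates $(x,r,y,s)$, such that $x_\sharp(r\ba)=\mu_1$ and $y_\sharp(s\ba)=\mu_2$. Writing $X_i$ for the support of $\mu_i$, let $\mathcal B(\mu_1,\mu_2)$ be the set of measures $\bb$ on $X_1\times X_2\times(0,1)$, with coordinates $(x,y,u)$, such that $x_\sharp(u\bb)\le\mu_1$ and $y_\sharp((1-u)\bb)\le\mu_2$. Put
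\[
G_c(r,s):=\kappa(r+s)-h_c(r,s)\ge0 .
\]
The next lemma is a version of \cite[Theorem 5.8]{LMS} without coercivity assumptions.

\begin{lemma}\label{lem:hom}
For all $\mu_1,\mu_2\in\Mi(X)$,
\begin{align}
\et(\mu_1,\mu_2)&=\inf_{\ba\in\mathcal A(\mu_1,\mu_2)}\int h_{\ell(\di(x,y))}(r,s)\dd\ba\label{eq:hom}\\
&=\kappa(|\mu_1|+|\mu_2|)-\sup_{\bb\in\mathcal B(\mu_1,\mu_2)}\int G_{\ell(\di(x,y))}(u,1-u)\dd\bb.\label{eq:gain}
\end{align}
In particular $\et$ is finite and does not change when $X$ is enlarged. Moreover $\et(\mu,0)=\kappa|\mu|$ and $\et(r\delta_x,s\delta_y)=h_{\ell(\di(x,y))}(r,s)$.
\end{lemma}
\begin{proof}
Given $\bg$, take the Lebesgue decompositions $\mu_i=\varrho_i\gamma_i+\mu_i^\perp$, so that
\[
D_F(\gamma_i\|\mu_i)=\int\hat F(1,\varrho_i)\dd\gamma_i+F(0)|\mu_i^\perp|.
\]
Since $\kappa\le F(0)$, the measure
\[
\ba:=(x,\varrho_1(x),y,\varrho_2(y))_\sharp\bg+(x,1,x,0)_\sharp\mu_1^\perp+(y,0,y,1)_\sharp\mu_2^\perp
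\]
proves ``$\ge$'' in \eqref{eq:hom}. Conversely, let $\theta_0$ be optimal in the definition of $\kappa$, and choose measurably minimizers $(\theta,r',s')$ for $h_{\ell(\di(x,y))}(r,s)$. By \eqref{eq:Jensen}, the plan
\[
\theta\,\delta_{(x,y)}+\theta_0(r-r')\,\delta_{(x,x)}+\theta_0(s-s')\,\delta_{(y,y)}
\]
costs at most $h_{\ell(\di(x,y))}(r,s)$ in the problem between $r\delta_x$ and $s\delta_y$. Its mass is $O(r+s)$ by \eqref{eq:coercive}. Integrating these plans against $\ba$ and using \eqref{eq:Jensen} again, we get ``$\le$''.

To obtain \eqref{eq:gain}, note that $G_c(r,s)=0$ if $rs=0$. Given $\ba$, let $\bb$ be the image of $(r+s)\ba|_{\{rs>0\}}$ under $(x,y,r/(r+s))$. Given $\bb$, take its image under $(x,u,y,1-u)$ and add the missing masses on $\{s=0\}$ and $\{r=0\}$. The formula for Dirac masses follows from \eqref{eq:gain} and Jensen's inequality, since $G_c$ is concave, homogeneous and nonnegative, hence nondecreasing in both variables.
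\end{proof}

\begin{definition}
The \emph{critical exponent} $a_*$ is the largest $a\in(0,1]$ such that
\begin{equation}\label{eq:Ta}
h_{\ell(d_1+d_2)}(r,t)^a\le h_{\ell(d_1)}(r,s)^a+h_{\ell(d_2)}(s,t)^a\qquad\text{for all }d_1,d_2,r,s,t\ge0.
\end{equation}
If there is no such $a$, we put $a_*=0$.
\end{definition}

Triangle inequalities persist when the exponent is lowered, and pass to the limit in the exponent. Thus $a_*$ and $b_*$ are well defined, and \eqref{eq:Ta} holds for all $0<a\le a_*$. The choices $d_1=d_2=0$ and $r=s=t$ show that
\begin{equation}\label{eq:upper}
a_*\le b_*.
\end{equation}

\begin{lemma}[cf.\ \cite{CPSV,SS}]\label{lem:tri}
If $0<a\le a_*$, then $\Det$ satisfies the triangle inequality on every $\Mi(X)$, and $\DET$ satisfies it on $\XX$.
\end{lemma}
\begin{proof}
Let $\ba\in\mathcal A(\mu_1,\mu_2)$ and $\ba'\in\mathcal A(\mu_2,\mu_3)$, with coordinates $(x,r,y,s)$ and $(y,s,z,t)$. Replace $\ba|_{\{s>0\}}$ by the image of $s\ba$ under $(x,r/s,y,1)$, and treat $\ba'$ similarly. This changes neither the constraints nor the costs. The two parts on $\{s=1\}$ now have the same $y$-marginal $\mu_2$, so they can be glued to a measure in the variables $(x,r,y,s,z,t)$. Add to it $\ba|_{\{s=0\}}$, completed by $(z,t)=(y,0)$, and $\ba'|_{\{s=0\}}$, completed by $(x,r)=(y,0)$.

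The $(x,r,z,t)$-marginal of the resulting measure belongs to $\mathcal A(\mu_1,\mu_3)$. Its $(x,r,y,s)$- and $(y,s,z,t)$-marginals have the same costs as $\ba$ and $\ba'$. The first claim follows from \eqref{eq:Ta}, the monotonicity of $\ell$ and Minkowski's inequality in $L^{1/a}$. The second follows from the first by gluing spaces.
\end{proof}

\subsection{A lower bound for the critical exponent}
We need two elementary inequalities.

\begin{lemma}\label{lem:elem}
Let $b\in(0,1]$, $p=1/b$ and $v\in[0,1]$. Then
\begin{align}
(2^b+v+v^2)^p-2&\le(1+v)^{2p}-(1+v^2)^p,\label{eq:e1}\\
2(1+3^{1-b}v^2)^p-1&\le(1+v)^{2p}.\label{eq:e2}
\end{align}
\end{lemma}
\begin{proof}
With $\lambda:=(1+v)/2\le1$, the two sides of \eqref{eq:e1} are
\[
p\int_0^{2v}\lambda(2^b+\lambda x)^{p-1}\dd x\qquad\text{and}\qquad p\int_0^{2v}(1+v^2+x)^{p-1}\dd x .
\]
The ratio $(2^b+\lambda x)/(1+v^2+x)$ is at most $\max\{1,2^b/(1+v^2)\}$. So it suffices to show $\lambda2^{1-b}\le(1+v^2)^{p-1}$, that is, $1+v\le2^b(1+v^2)^{p-1}$. Using $1+v^2\ge2^{v^2}$ and $b+pv^2\ge2v$, we get
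\[
2^b(1+v^2)^{p-1}\ge2^{2v-v^2}\ge1+v .
\]
The last step holds because $(2v-v^2)\log2-\log(1+v)$ is concave on $[0,1]$ and vanishes at both ends.

For \eqref{eq:e2}, put $k:=3^{1-b}\in[1,3)$ and $v_1:=2/(2k-1)$. If $v\le v_1$, then
\begin{equation}\label{eq:v1}
1+kv^2\le\tfrac12\big((1+v)^2+1\big),
\end{equation}
and the convexity of $x^p$ gives the claim. Otherwise $v_1<v\le1$, so $k>3/2$. It is then enough to show that the concave function $Q(v):=(1+v)^2-2^b(1+kv^2)$ is nonnegative at $1$ and at $v_1$. The value $Q(1)=4-2^b-3(2/3)^b$ is concave in $b$ and vanishes for $b=0$ and $b=1$, so it is nonnegative. Since equality holds in \eqref{eq:v1} at $v_1$, the condition $Q(v_1)\ge0$ reads
\[
2^{1-b}-1\ge(1+v_1)^{-2}=\Big(\frac{2k-1}{2k+1}\Big)^2 .
\]
By concavity on $[1,3]$ we have $2^{1-b}-1=k^{\log_32}-1\ge(k-1)/2$. To finish, observe that
\[
(k-1)(2k+1)^2-2(2k-1)^2=(2k-3)(2k^2-k+1)\ge0 .\qedhere
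\]
\end{proof}

\begin{proposition}\label{pr:half}
Let $b\in(0,1]$ and suppose that $H_0^b$ satisfies the triangle inequality on $[0,\infty)$. If $c_1,c_2,c_3\in[0,\infty]$ satisfy $\Lambda(c_3)^b\le\Lambda(c_1)^b+\Lambda(c_2)^b$, then
\[
h_{c_3}(r,t)^{b/2}\le h_{c_1}(r,s)^{b/2}+h_{c_2}(s,t)^{b/2}\qquad\text{for all }r,s,t\ge0 .
\]
In particular $a_*\ge b_*/2$.
\end{proposition}
\begin{proof}
Multiplying $F$ and the $c_i$ by a constant, we may assume $\kappa=1$. Put $p:=1/b$ and $\Lambda_i:=\Lambda(c_i)\le2$. By symmetry and homogeneity it suffices to prove, for $0<v\le1$, that
\[
h_{c_1}(r,s)\le1,\quad h_{c_2}(s,t)\le v^{2p}\qquad\Longrightarrow\qquad h_{c_3}(r,t)\le(1+v)^{2p}.
\]
We will repeatedly use that $(x+y)^p-x^p$ is nondecreasing in $x\ge0$ and in $y\ge0$. Set
\[
R:=r^b,\quad S:=s^b,\quad T:=t^b,\quad \xi:=H_0(s,t)^b,\quad\eta:=\big(\min\{s,t\}\Lambda_2\big)^b .
\]
The triangle inequality for $H_0^b$, with $0$ as third point, gives
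\begin{equation}\label{eq:f1}
|R-S|\le H_0(r,s)^b\le1,\qquad|S-T|\le\xi\le v^2 .
\end{equation}
From \eqref{eq:mean} and the lower bound in \eqref{eq:minmax} we get
\begin{equation}\label{eq:f2}
(r+s)\Lambda_1\le2,\qquad(s+t)\Lambda_2\le2v^{2p},\qquad\xi^p+\eta^p\le v^{2p}.
\end{equation}
With $m:=\max\{r,t\}$, the upper bound in \eqref{eq:minmax} and the assumption on $\Lambda_3$ give
\begin{equation}\label{eq:position}
h_{c_3}(r,t)-h_{c_1}(r,t)\le\big((m\Lambda_1)^b+(m\Lambda_2)^b\big)^p-m\Lambda_1 .
\end{equation}
(If $c_3<c_1$, this is trivial.)

\medskip
\textbf{Step 1}: small masses.\\
If $S+T\le2v+v^2$, then $h_{c_3}(r,t)\le r+t\le(R+T)^p\le(1+S+T)^p\le(1+v)^{2p}$. We may therefore assume that
\begin{equation}\label{eq:large}
\sigma:=\tfrac12(S+T)>v+\tfrac12v^2 .
\end{equation}
By \eqref{eq:f1}, this implies $\min\{S,T\}>v$ and $T\le2\min\{S,T\}$.

\medskip
\textbf{Step 2}: changing the mass from $s$ to $t$.\\
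Put $\Delta:=(1+\xi)^p-1$. We claim that
\begin{equation}\label{eq:mass}
h_{c_1}(r,t)\le1+2\Delta,\qquad\text{and}\qquad h_{c_1}(r,t)\le1+\Delta\quad\text{if }t\le r .
\end{equation}
The function $J:=h_{c_1}-H_0$ is homogeneous, and nondecreasing in each variable by Lemma \ref{lem:h}(iii). Since $H_0(r,s)\le1$, the triangle inequality for $H_0^b$ gives
\[
H_0(r,t)\le H_0(r,s)+\Delta .
\]
We distinguish three cases.
\begin{itemize}
\item If $t\le s$, then $J(r,t)\le J(r,s)$, so $h_{c_1}(r,t)\le1+\Delta$.
\item If $t>s$ and $s\le1$, sublinearity gives $h_{c_1}(r,t)\le1+t-s\le1+(S+\xi)^p-S^p\le1+\Delta$.
\item If $t>s>1$, then $t/s\le(1+\xi/S)^p\le1+\Delta$. Hence
\[
J(r,t)\le J(rt/s,t)=(t/s)J(r,s)\le J(r,s)+\Delta,
\]
and so $h_{c_1}(r,t)\le1+2\Delta$. Suppose in addition that $t\le r$. By \eqref{eq:mean}, the convex function $h_{c_1}(\cdot,t)$ attains its minimum over $[t,\infty)$ at $t$, so it is nondecreasing there. Thus $h_{c_1}(r,t)\le h_{c_1}(rt/s,t)\le t/s\le1+\Delta$.
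\end{itemize}

\medskip
\textbf{Step 3}: the case $t\le r$.\\
Here $m=r$ and $(m\Lambda_1)^b\le2^b$. Since $(s+t)/2\ge\sigma^p$, \eqref{eq:f2} gives $\Lambda_2^b\le v^2/\sigma$. By \eqref{eq:f1} we have $R\le1+\sigma+v^2/2$. Using \eqref{eq:large},
\[
(m\Lambda_2)^b\le v^2\Big(1+\frac{1+v^2/2}{v+v^2/2}\Big)\le v^2+v .
\]
Now \eqref{eq:position}, \eqref{eq:mass} and \eqref{eq:e1} yield
\[
h_{c_3}(r,t)\le(1+v^2)^p+(2^b+v+v^2)^p-2\le(1+v)^{2p}.
\]

\medskip
\textbf{Step 4}: the case $t>r$.\\
Here $m=t$. Since $s\Lambda_1\le2$ and $\Lambda_1\le2$, we have $(m\Lambda_1)^b\le(S+\xi)\Lambda_1^b\le2^b(1+\xi)$. By Step 1, $(m\Lambda_2)^b\le2\eta$. Therefore \eqref{eq:position} and \eqref{eq:mass} give
\begin{align*}
h_{c_3}(r,t)&\le2(1+\xi)^p-1+\big(2^b(1+\xi)+2\eta\big)^p-2(1+\xi)^p\\
&=2\big(1+\xi+2^{1-b}\eta\big)^p-1 .
\end{align*}
By H\"older's inequality and \eqref{eq:f2}, $\xi+2^{1-b}\eta\le3^{1-b}(\xi^p+\eta^p)^b\le3^{1-b}v^2$. We conclude by \eqref{eq:e2}.
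\end{proof}

\subsection{Explicit conditions on the entropy and on the cost}\label{sec:explicit}
Put $\omega(\delta):=\min\{F(1-\delta),F(1+\delta)\}$. By admissibility, $0<\omega(\delta)<\infty$ for $\delta\in(0,1]$. Consider the following conditions, where $\varepsilon$ and $C$ stand for some positive constants:
\begin{gather}
\limsup_{\delta\downarrow0}\frac{\omega(2\delta)}{\omega(\delta)}<\infty,\tag{F1}\label{F1}\\
\big(\kappa+F^*(-v)\big)\,F^*(v)^\varepsilon\le C\qquad\text{for }0<v<F'_\infty,\tag{F2}\label{F2}\\
\frac{\varphi(d+\delta)}{\varphi(d)}\le1+C\Big(\frac{\varphi(\delta)}{\varphi(d)}\Big)^\varepsilon\qquad\text{for }0<\delta\le d.\tag{C}\label{C}
\end{gather}

\begin{proposition}\label{pr:explicit}
The following statements hold.
\begin{enumerate}[(i)]
\item $H_0^b$ satisfies the triangle inequality for some $b\in(0,1]$ if and only if \eqref{F1} and \eqref{F2} hold.
\item $\varphi^b$ is subadditive for some $b\in(0,1]$ if and only if \eqref{C} holds.
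\item If $\ell$ is convex and finite near $0$, then \eqref{C} holds if and only if
\begin{equation}\label{Cc}
\limsup_{d\downarrow0}\frac{\ell(2d)}{\ell(d)}<\infty\quad\text{and}\quad\varphi\text{ is uniformly H\"older continuous on }[0,\infty).\tag{C$'$}
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The function $f(u):=H_0(1,u)$ is convex and continuous on $[0,1]$, and decreases from $\kappa$ to $0$. We first restate the two conditions in terms of $f$.

\medskip
\textbf{Step 1}: \eqref{F1} is equivalent to
\begin{equation}\label{eq:doubling}
f(1-2\delta)=O(f(1-\delta))\qquad\text{as }\delta\downarrow0 .
\end{equation}
This follows from the bounds $\frac12\omega(\delta/2)\le f(1-\delta)\le\omega(2\delta)$, valid for $\delta\le1/4$. For the upper bound, take $\theta=1-\delta$ or $\theta=1$ in the definition of $H_0$. For the lower bound, note that every $\theta$ satisfies $\theta\le1-\delta/2$ or $\theta/(1-\delta)\ge1+\delta/2$.

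\medskip
\textbf{Step 2}: \eqref{F2} is equivalent to the existence of $C,\varepsilon>0$ such that
\begin{equation}\label{eq:holder}
\kappa-f(u)\le Cu^\varepsilon\qquad\text{for }0<u\le1 .
\end{equation}
On $[0,F'_\infty)$ the function $A(v):=\kappa+F^*(-v)$ is nonincreasing, starts at $\kappa$ and tends to $0$. On the same interval $F^*$ is continuous and nondecreasing, with $F^*(0)=0$. Since $F^*$ is finite near $0$, Fenchel duality gives $f(u)=\sup_v\{-F^*(-v)-uF^*(v)\}$. Negative $v$ can be discarded, because $F^*(w)\ge w$ for all $w$ and $u\le1$. Thus
\[
\kappa-f(u)=\inf_{0\le v<F'_\infty}\{A(v)+uF^*(v)\}.
\]
Assume \eqref{F2}. If $F^*(v)=u^{-1/2}$ for some $v<F'_\infty$, the infimum is at most $Cu^{\varepsilon/2}+u^{1/2}$. Otherwise, letting $v\uparrow F'_\infty$, we see that it is at most $u^{1/2}$.

Conversely, assume \eqref{eq:holder}, where necessarily $C\ge\kappa$. Given $v$ with $A(v)>0$, choose $u\in(0,1)$ with $2Cu^\varepsilon=A(v)$. There is $w\in[0,F'_\infty)$ with $A(w)+uF^*(w)<A(v)$. Then $w>v$, so $uF^*(v)\le\kappa$ and $A(v)F^*(v)^\varepsilon\le2C\kappa^\varepsilon$.

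\medskip
\textbf{Step 3}: necessity.\\
The triangle inequality along $1,u,u^2,u^3$ gives $f(u^3)^b\le3f(u)^b$. Since $(1-\delta)^3\le1-2\delta$ for small $\delta$, \eqref{eq:doubling} follows. Along $1,u,0$ it gives $f(u)\ge\kappa(1-u^b)^{1/b}\ge\kappa(1-u^b/b)$, which implies \eqref{eq:holder}.

\medskip
\textbf{Step 4}: sufficiency.\\
We verify the monotonicity criterion of Kafka, \"Osterreicher and Vincze \cite{KOV}. By convexity, $-uf'(u)\le\kappa-f(u)$, and $-(1-u)f'(u)\le f(2u-1)$ for $u>1/2$. Hence \eqref{eq:doubling} and \eqref{eq:holder} give
\[
-\frac{uf'(u)}{f(u)}\le\frac{C'u^\varepsilon}{1-u}\qquad\text{for a.e.\ }u\in(0,1).
\]
For $b\le\varepsilon/2$ we have $u^{\varepsilon-b}(1-u^b)\le b\,u^{\varepsilon/2}\log(1/u)\le b\,C_\varepsilon(1-u)$. So for small $b$ we get $-uf'/f\le u^b/(1-u^b)$, which says that $g(u):=f(u)^b/(1-u^b)$ is nondecreasing on $[0,1)$. For $r<s<t$ it follows that
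\begin{align*}
H_0(r,t)^b=(t^b-r^b)g(r/t)&\le(s^b-r^b)g(r/s)+(t^b-s^b)g(s/t)\\
&=H_0(r,s)^b+H_0(s,t)^b .
\end{align*}
If $s$ is not strictly between $r$ and $t$, convexity gives $H_0(r,t)\le\max\{H_0(r,s),H_0(s,t)\}$.

\medskip
(ii) Put $x:=\varphi(\delta)/\varphi(d)\le1$. Subadditivity of $\varphi^b$ means that $\varphi(d+\delta)/\varphi(d)\le(1+x^b)^{1/b}$, and the right hand side is at most $1+2^{1/b}x^b$. Conversely, $(1+Cx^\varepsilon)^b\le1+bCx^\varepsilon\le1+x^b$ whenever $b\le\min\{1,\varepsilon,1/C\}$.

\medskip
(iii) By Lemma \ref{lem:h}, $\Lambda$ is bounded and $1$-Lipschitz, and $\Lambda(c)/c$ has a positive finite limit at $0$. So $\varphi$ and $\ell$ are comparable near $0$. If $\varphi^b$ is subadditive, then $\varphi(2d)\le2^{1/b}\varphi(d)$, and $\varphi(d+\delta)^b-\varphi(d)^b\le\ell(\delta)^b=O(\delta^b)$ as $\delta\downarrow0$, uniformly in $d$. Since $\varphi$ is bounded, \eqref{Cc} follows.

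Conversely, assume \eqref{Cc} with H\"older exponent $\beta\le1$; below, $C$ may change from line to line. There are $d_0,N>0$ such that, for $0<\delta\le d\le d_0$,
\[
\ell(2d)\le C\varphi(d)\qquad\text{and}\qquad\delta/d\le C\big(\varphi(\delta)/\varphi(d)\big)^{1/N},
\]
the second bound coming from iterating the doubling inequality. In this range, convexity gives
\[
\varphi(d+\delta)-\varphi(d)\le\ell(d+\delta)-\ell(d)\le(\delta/d)\,\ell(2d)\le C\varphi(d)\big(\varphi(\delta)/\varphi(d)\big)^{1/N}.
\]
For $d>d_0$ we have $\varphi(d_0)\le\varphi(d)\le2\kappa$ and $\varphi(d+\delta)-\varphi(d)\le C\min\{\delta,d_0\}^\beta\le C\varphi(\delta)^{\beta/N}$. Thus \eqref{C} holds with $\varepsilon=\beta/N$.
\end{proof}

\section{The Sturm-Entropy-Transport distance of an admissible pair}
We begin by comparing different admissible pairs.

\begin{lemma}\label{lem:compare}
Let $(F,\ell)$ and $(\tilde F,\tilde\ell)$ be admissible, and suppose that $\tilde\ell(0+)=0$ or $\ell(0+)>0$. For every $\varepsilon>0$ there is $C_\varepsilon$ such that, on every space $X$,
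\[
\widetilde{\et}(\mu_1,\mu_2)\le C_\varepsilon\,\et(\mu_1,\mu_2)+\varepsilon(|\mu_1|+|\mu_2|).
\]
The same inequality holds between $\widetilde{\ET}$ and $\ET$.
\end{lemma}
\begin{proof}
Suppose that $r_n+s_n=1$ and $h_{\ell(d_n)}(r_n,s_n)\to0$. By Lemma \ref{lem:h}, $r_n-s_n\to0$ and $\ell(d_n)\to0$. Hence $d_n\to0$, and $d_n=0$ eventually if $\ell(0+)>0$. Under either assumption,
\[
\tilde h_{\tilde\ell(d_n)}(r_n,s_n)\le\tilde\kappa|r_n-s_n|+\tilde\ell(d_n)\to0 .
\]
Since $\tilde h$ is bounded on $\{r+s=1\}$, homogeneity gives $\tilde h_{\tilde\ell(d)}(r,s)\le C_\varepsilon h_{\ell(d)}(r,s)+\varepsilon(r+s)$ for all $d,r,s$. Now use \eqref{eq:hom}, and then take the infimum over the embeddings.
\end{proof}

The next lemma extends the existence of optimal couplings in \cite[Lemma 6]{DM}. Without superlinearity the plans $\bg$ need not be tight, so we work with \eqref{eq:gain}.

\begin{lemma}\label{lem:optimal}
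The infima in \eqref{eq:Sturm} and \eqref{eq:hom} are attained.
\end{lemma}
\begin{proof}
We may assume that both measures are nonzero. For \eqref{eq:Sturm} we have to maximize $\int G_{\ell(\hat\di(x,y))}(u,1-u)\dd\bb$ over the pseudo-metric couplings $\hat\di$ and over $\bb\in\mathcal B(\mu_1,\mu_2)$. Let $(\hat\di_n,\bb_n)$ be a maximizing sequence, and let $g_n$ be the corresponding integrands on $Z:=X_1\times X_2\times(0,1)$.

The functions $\hat\di_n$ are $1$-Lipschitz on $(X_1\times X_2,\di_1+\di_2)$. Along a subsequence they converge pointwise, either to a coupling $\hat\di$ or to $+\infty$. In the second case let $\hat\di$ be any coupling. In both cases $\liminf_n\hat\di_n(x_n,y_n)\ge\hat\di(x,y)$ whenever $(x_n,y_n)\to(x,y)$. By monotonicity and lower semicontinuity of $\ell$ and $h$, the integrand $g$ of $\hat\di$ satisfies
\begin{equation}\label{eq:usc}
\limsup_ng_n(z_n)\le g(z)\qquad\text{whenever }z_n\to z\text{ in }Z .
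\end{equation}

Put $w:=u(1-u)$. We have $|\bb_n|\le|\mu_1|+|\mu_2|$, so $w\bb_n$ gives mass $O(\varepsilon)$ to $\{u\notin[\varepsilon,1-\varepsilon]\}$, uniformly in $n$. Its $x$- and $y$-marginals are dominated by $\mu_1$ and $\mu_2$. By Prokhorov's theorem, a subsequence of $w\bb_n$ converges weakly in $\Mi(Z)$; write the limit as $w\bb$. Integrals of nonnegative continuous functions are weakly lower semicontinuous, so $\bb\in\mathcal B(\mu_1,\mu_2)$.

Let $\chi:(0,1)\to[0,1]$ be continuous with compact support. The functions $\chi(u)g_n/w$ are uniformly bounded. Thus \eqref{eq:usc}, Skorokhod's representation theorem and Fatou's lemma give
\[
\limsup_n\int\chi g_n\dd\bb_n\le\int g\dd\bb .
\]
Moreover $0\le g_n\le G_0(u,1-u)$, which tends to $0$ as $u\to0$ and as $u\to1$. Hence $\int(1-\chi)g_n\dd\bb_n$ can be made uniformly small by the choice of $\chi$, and $(\hat\di,\bb)$ is a maximizer.

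The same argument with a fixed distance gives a maximizer in \eqref{eq:gain}, and hence a minimizer in \eqref{eq:hom}.
\end{proof}

For $d,t\ge0$, let $\cS_n(d,t)\in\XX$ be the class of $(\R^n,\|\cdot\|_1,\frac tn\sum_{i=1}^n\delta_{de_i})$. For $d,t>0$ it consists of $n$ atoms at mutual distance $2d$, while $\cS_n(0,t)$ is a single point of mass $t$. For large $n$, these spaces behave like the measures $t\delta_d$ on the line.

\begin{lemma}\label{lem:star}
Let $d,d',r,s,t\ge0$.
\begin{enumerate}[(i)]
\item $\ET(\cS_n(d,s),\cS_n(d',t))\le h_{\ell(|d-d'|)}(s,t)$.
\item Suppose that $\cS_n(0,r)$ and $\cS_n(d,t)$ are isometrically embedded in $Z_n$. There are $1$-Lipschitz maps $f_n:Z_n\to[0,d]$ sending the first measure to $r\delta_0$, and the second to a measure $\tau_n$, with $\tau_n\rightharpoonup t\delta_d$.
\item $\lim_n\ET(\cS_n(0,r),\cS_n(d,t))=h_{\ell(d)}(r,t)$.
\end{enumerate}
\end{lemma}
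\begin{proof}
(i) Take $\ba=\frac1n\sum_i\delta_{(de_i,s,d'e_i,t)}$ in \eqref{eq:hom}.

(ii) Let $o\in Z_n$ be the point carrying the first measure (any point if $r=0$), and put $f_n:=\min\{\di(o,\cdot),d\}$. Among $n$ points at mutual distance $2d$, at most one is at distance less than $d$ from $o$. So $\tau_n$ has mass $t$, and $\tau_n(\{d\})\ge t(1-1/n)$.

(iii) Choose almost optimal embeddings and apply (ii). We get
\[
\ET(\cS_n(0,r),\cS_n(d,t))\ge\et(r\delta_0,\tau_n)-1/n .
\]
The claim follows from the lower semicontinuity of $\et$ on $\Mi([0,d])$ and from (i).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $(F,\ell)$ be admissible. Then
\[
b_*/2\le a_*\le b_*,
\]
and $a_*>0$ if and only if \eqref{F1}, \eqref{F2} and \eqref{C} hold. For $a\in(0,1]$ the following are equivalent:
\begin{enumerate}[(i)]
\item $a\le a_*$;
\item $\DET$ satisfies the triangle inequality on $\XX$;
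\item $(\XX,\DET)$ is a complete metric space;
\item $(\Mi(X),\Det)$ is a complete metric space for every complete and separable $X$.
\end{enumerate}
If these conditions hold, then moreover:
\begin{enumerate}[(a)]
\item If $\ell(0+)=0$, then $\Det$ induces the weak topology, and $\DET$ is separable and induces weak measured-Gromov convergence. If $\ell(0+)>0$, then $\DET$ is not separable and induces strong measured-Gromov convergence.
\item $(\XX,\DET)$ is geodesic if and only if it is a length space, if and only if $(\Mi(\R),\Det)$ is a length space.
\end{enumerate}
\end{theorem}
\begin{proof}
The assertions about $a_*$ follow from \eqref{eq:upper} and Propositions \ref{pr:half} and \ref{pr:explicit}.

\medskip
\textbf{Step 1}: necessity of $a\le a_*$.\\
Clearly (iii) implies (ii). Assume (ii), and apply it to $\cS_n(0,r)$, $\cS_n(d_1,s)$ and $\cS_n(d_1+d_2,t)$. Letting $n\to\infty$ and using Lemma \ref{lem:star}(i) and (iii), we obtain \eqref{eq:Ta}. Condition (iv) also implies \eqref{eq:Ta}: apply it to $r\delta_0$, $s\delta_{d_1}$ and $t\delta_{d_1+d_2}$ on $\R$.

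\medskip
\textbf{Step 2}: (i) implies (iii) and (iv).\\
The functions $\Det$ and $\DET$ are finite, symmetric and zero on the diagonal. They satisfy the triangle inequality by Lemma \ref{lem:tri}. By Lemma \ref{lem:compare}, they can vanish only where their Hellinger-Kantorovich counterparts vanish. So they are metrics.

Compare $(F,\ell)$ with the Hellinger-Kantorovich model if $\ell(0+)=0$, and with the Hellinger model otherwise. Then Lemma \ref{lem:compare} applies in both directions. Cauchy sequences have bounded masses, because the distance from the null measure is $(\kappa|\mu|)^a$. Hence $\Det$ and $\DET$ have the same Cauchy sequences and the same convergent sequences as the corresponding model distances. In particular (iv) holds.

Take now a Cauchy sequence in $(\XX,\DET)$, and extract a subsequence $\cX_k=(X_k,\di_k,\mu_k)$ with $\DET(\cX_k,\cX_{k+1})<2^{-k}$. As in \cite{St,DM}, we glue almost optimal embeddings into one space $(Z,\di)$, in which $\Det(\mu_k,\mu_{k+1})<2^{-k}$. By (iv), $\mu_k$ converges to some $\mu\in\Mi(Z)$. Then $\DET(\cX_k,(Z,\di,\mu))\le\Det(\mu_k,\mu)\to0$, which proves (iii).

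\medskip
\textbf{Step 3}: topology and separability.\\
By Step 2, the topologies are those of the model. This proves (a), except for the failure of separability when $\ell(0+)>0$. Consider the uncountable family $\cS_2(d,2)$, $d>0$. In any common embedding of two of these spaces, some unit atom of the first is not an atom of the second. Their mutual distances in the Hellinger model are therefore at least $1$, so that model is not separable.

\medskip
\textbf{Step 4}: midpoints between Dirac masses.\\
Suppose that $(\XX,\DET)$ or $(\Mi(\R),\Det)$ is a length space. We claim that for all $d,r,s\ge0$ there is $\nu\in\Mi([0,d])$ such that
\begin{equation}\label{eq:mid}
\max\big\{\et(r\delta_0,\nu),\,\et(\nu,s\delta_d)\big\}\le2^{-1/a}h_{\ell(d)}(r,s).
\end{equation}
Put $L:=h_{\ell(d)}(r,s)^a$. If $\XX$ is a length space, Lemma \ref{lem:star}(i) gives a space at distance less than $L/2+1/n$ from both $\cS_n(0,r)$ and $\cS_n(d,s)$. Glue two optimal embeddings along this space, and push forward by the map of Lemma \ref{lem:star}(ii). We obtain $\nu_n,\tau_n\in\Mi([0,d])$ with
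\[
\Det(r\delta_0,\nu_n)<L/2+1/n,\qquad\Det(\nu_n,\tau_n)<L/2+1/n,\qquad\tau_n\rightharpoonup s\delta_d .
\]
If $\Mi(\R)$ is a length space, we get the same with $\tau_n=s\delta_d$, by pushing approximate midpoints forward under the projection $\R\to[0,d]$. In both cases the masses $|\nu_n|$ are bounded. By lower semicontinuity, any weak limit point $\nu$ satisfies \eqref{eq:mid}.

\medskip
\textbf{Step 5}: geodesics.\\
Assume \eqref{eq:mid}. Choose $\nu\in\Mi(\R)$, together with two plans whose costs satisfy the two bounds in \eqref{eq:mid}, as universally measurable functions of $(d,r,s)$. This is possible because these are Borel conditions, and optimal plans exist on $[0,d]$. By the triangle inequality with the null measure and by \eqref{eq:coercive}, all three measures have mass $O(r+s)$, uniformly in $d$.

Let $V$ be a separable Banach space, let $\mu_1,\mu_2\in\Mi(V)$, and let $\ba$ be optimal in \eqref{eq:hom}. For each $(x,r,y,s)$ take the three measures chosen for $d=\|y-x\|$. Push them forward by the $1$-Lipschitz map $\tau\mapsto x+\tau(y-x)/d$ (the constant map $x$ if $d=0$), and integrate against $\ba$. We obtain a measure $\mu\in\Mi(V)$ and two plans which, by \eqref{eq:Jensen}, show that
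\[
\max\{\et(\mu_1,\mu),\,\et(\mu,\mu_2)\}\le2^{-1/a}\,\et(\mu_1,\mu_2).
\]
Thus the complete metric space $(\Mi(V),\Det)$ has midpoints, and so it is geodesic. This applies in particular to $V=\R$.

Finally, let $\cX_1,\cX_2\in\XX$. By Lemma \ref{lem:optimal} their distance is realized in some space, which embeds isometrically in $V=C([0,1])$ by the Banach-Mazur theorem. Join the two measures by a geodesic in $\Mi(V)$. The map $\mu\mapsto(V,\|\cdot\|,\mu)$ from $\Mi(V)$ to $\XX$ is $1$-Lipschitz and preserves the distance between the endpoints. It therefore sends this curve to a geodesic from $\cX_1$ to $\cX_2$. Together with Step 4, this proves (b).
\end{proof}

\begin{corollary}\label{cor:regular}
Let $F\in\Gamma_0(\R_+)$ be finite and superlinear, and let $\ell$ be continuous, convex and zero exactly at $0$. There is $a\in(0,1]$ such that $(a,F,\ell)$ induces a regular Entropy-Transport distance if and only if $F$ vanishes only at $1$ and \eqref{F1}, \eqref{F2} and \eqref{Cc} hold. In that case the exponents with this property form the interval $(0,a_*]$, which contains $(0,b_*/2]$.
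\end{corollary}
\begin{proof}
Combine Remark \ref{rem:adm}, Proposition \ref{pr:explicit}(iii) and Theorem \ref{th:main}, recalling that the weak topology of $\Mi(X)$ is separable.
\end{proof}

\section{Optimality and examples}
For the Hellinger-Kantorovich distance $H_0(r,s)=(\sqrt r-\sqrt s)^2$, so $a_*=b_*=1/2$ and the upper bound in Theorem \ref{th:main} is attained. We now show that the lower bound is attained as well, even within the class considered in \cite{DM}.

\begin{proposition}\label{pr:sharp}
For every $b\in(0,1)$ there is an admissible pair $(F,\ell)$, with $F$ finite and superlinear and $\ell:[0,\infty)\to[0,\infty]$ continuous and convex, such that $b_*=b$ and $a_*=b/2$.
\end{proposition}
\begin{proof}
Put $p:=1/b$, $\varepsilon:=(1-b)/2$ and $\beta:=b/(1-\varepsilon)\in(0,1)$.

\medskip
\textbf{Step 1}: the entropy.\\
Define
\[
F(s):=s\int_1^s\frac{\Psi(x)}{x^2}\dd x,\qquad
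\Psi(x):=\begin{cases}-(1-x^\beta)^{p-1}&x\le1,\\ (x^{b/\varepsilon}-1)^{p-1}&x\ge1.\end{cases}
\]
Then $F\in C^1(0,\infty)$, $F(1)=F'(1)=0$ and $sF'-F=\Psi$. Away from $1$ we have $F''=\Psi'/s>0$, so $F$ is strictly convex. It is superlinear, because $\Psi(x)\sim x^2$ at infinity. For $s\le1$,
\[
1-F(s)=s+s\int_s^1\frac{1-(1-x^\beta)^{p-1}}{x^2}\dd x .
\]
Hence $F$ extends continuously with $F(0)=\kappa=1$, its slope at $0$ is $-\infty$, and
\begin{equation}\label{eq:Fzero}
1-F(s)\le Cs^\beta\qquad\text{for all }s\ge0 .
\end{equation}

Let $M(u):=(1-u^b)^p$ for $0<u<1$, and put $\theta:=u^{1-\varepsilon}$. The definition of $\Psi$ says that $\Psi(\theta)=uM'(u)-M(u)$ and $\Psi(\theta/u)=-M'(u)$. Therefore
\[
\frac{\mathrm d}{\mathrm du}\big[F'(\theta)+F'(\theta/u)\big]=\frac1\theta\,uM''(u)-\frac u\theta\,M''(u)=0 .
\]
The bracket tends to $0$ as $u\to1$, so it vanishes identically and $\theta$ is optimal for $H_0(1,u)$. It follows that
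\begin{equation}\label{eq:Matusita}
H_0(1,u)=F(\theta)+uF(\theta/u)=-\Psi(\theta)-u\Psi(\theta/u)=M(u).
\end{equation}
In other words $H_0(r,s)^b=|r^b-s^b|$, which is a metric.

\medskip
\textbf{Step 2}: the cost.\\
The function $\Lambda(c)=\min_s\{2F(s)+cs\}$ is concave and nondecreasing. It is less than $2$ for finite $c$, since $F$ has infinite slope at $0$. By \eqref{eq:Fzero},
\begin{equation}\label{eq:tail}
2-\Lambda(c)\le\sup_{s\ge0}\{2Cs^\beta-cs\}=C'c^{-\beta/(1-\beta)}=C'c^{-b/\varepsilon}.
\end{equation}
So $\Lambda$ is an increasing concave homeomorphism of $[0,\infty]$ onto $[0,2]$. Hence
\[
\ell(d):=\Lambda^{-1}\big(2\min\{d,1\}^p\big)
\]
is continuous and convex, and $\varphi(d)=2\min\{d,1\}^p$. The function $\varphi^b$ is subadditive and no higher power is, so $b_*=b$.

\medskip
\textbf{Step 3}: the critical exponent.\\
For small $u>0$ put $c:=\frac12u^{-\varepsilon}$, and let $d\in(0,1)$ satisfy $\ell(d)=c$. By \eqref{eq:tail},
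\[
1-d\le1-d^p=1-\Lambda(c)/2=O(u^b).
\]
Testing $H_c(1,u)$ with $\theta=u^{1-\varepsilon}$ and using \eqref{eq:Matusita}, we find
\[
h_{\ell(d)}(1,u)\le M(u)+\tfrac12u^{1-2\varepsilon}\le1-\tfrac12u^b .
\]
Moreover $h_{\ell(1-d)}(u,u)=2u(1-d)^p=O(u^2)$, while $h_{\ell(1)}(1,u)=1+u$ because $\ell(1)=\infty$. If \eqref{eq:Ta} holds, then
\[
1\le\big(1-\tfrac12u^b\big)^a+O(u^{2a})\le1-\tfrac a2u^b+O(u^{2a})\qquad\text{as }u\downarrow0,
\]
which forces $2a\le b$. Together with Proposition \ref{pr:half}, this gives $a_*=b/2$.
\end{proof}

We close with some applications of Theorem \ref{th:main}. For $\ell(d)=d^q$ with $q>0$, the function $\varphi^b$ is subadditive exactly when $bq\le1$. Indeed, $\Lambda(c)/c$ is nonincreasing and has a positive finite limit at $0$.

\begin{examples*}
\begin{enumerate}
\item \textbf{An extremal pair.} For $b=1/2$, the construction above gives
\[
F(s)=\begin{cases}2s-3s^{2/3}+1&s\le1,\\(s-1)^2&s\ge1,\end{cases}\qquad
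\ell(d)=\begin{cases}4\big((1-d^2)^{-1/2}-1\big)&d<1,\\+\infty&d\ge1.\end{cases}
\]
Here $H_0$ is the same as for the Hellinger-Kantorovich distance, and $\sqrt\varphi$ is subadditive. Nevertheless, $\DET$ is a metric exactly for $a\le1/4$.

\item \textbf{Power-like entropies of every order.} For $m\in\R$, let $U_m$ be defined by $U_m''(s)=s^{m-2}$ and $U_m(1)=U_m'(1)=0$. Put $b_m:=1-m$ if $1/2<m<1$, and $b_m:=1/2$ otherwise. Then $H_0^{b_m}$ is a metric on $[0,\infty)$ \cite{Ost,OV,DeP}. Hence, for every $m\in\R$ and $q>0$, the pair $(U_m,d^q)$ induces a complete and separable metric on $\XX$ whenever $a\le\frac12\min\{b_m,1/q\}$. This covers the entropies with $m<1$, which are not superlinear. For instance, the reverse Kullback-Leibler entropy $U_0(s)=s-1-\log s$ with quadratic cost gives a distance for $a=1/4$.

\item \textbf{$\chi^m$-divergences.} For $F(s)=|s-1|^m$ with $m\ge1$, one has $H_0(r,s)=|r-s|^m/(r+s)^{m-1}$, and $H_0^{1/m}$ is a metric \cite{KOV}. With $\ell(d)=d^q$ we obtain a complete and separable metric on $\XX$ for $a\le1/(2\max\{m,q\})$.

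\item \textbf{Pure entropy distances.} If $\ell(d)=\infty$ for $d>0$, then \eqref{C} is automatic. So, for an admissible pair of this form, some power of $\ET$ is a metric if and only if \eqref{F1} and \eqref{F2} hold. All these metrics, including the distances $\mathbf{PL}_p$ of \cite{DM}, are complete and not separable.

\item \textbf{Pairs for which no power is a distance.} Condition \eqref{F1} fails if $F(s)=e^{-1/|s-1|}$ near $1$, and \eqref{C} fails if $\ell(d)=e^{-1/d}$ near $0$. If $F$ is superlinear, then $\kappa-H_0(1,u)\ge F(0)-F(u)$, so \eqref{F2} fails unless $F$ is H\"older continuous at $0$.
\end{enumerate}
\end{examples*}

\end{document}
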